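\documentclass[11pt,a4paper]{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\opt}{opt}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\PM}{\mathcal{P}}
\newcommand{\FM}{\mathcal{F}}
\newcommand{\BM}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oS}{\overline{S}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Partition Constant of Binary Matroids\\ and the Secretary Problem}
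\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A matroid has the $\alpha$-partition property if it can be randomly reduced to a partition matroid that keeps, in expectation, a $1/\alpha$ fraction of the optimum of every weight function. For the complete binary matroid $\BM_d$, Abdolazimi, Karlin, Klein and Oveis Gharan showed that this requires $\alpha=\Omega(d^{1/4})$, and Dughmi, Kalayci and Patel raised the bound to $\Omega(d/\log d)$. We find the optimal $\alpha$ for every $d$. It equals $d/L_d$, where $L_d=\sum_{j\ge1}\big(1-(1-2^{-j})^d\big)=\log_2 d+O(1)$. For $d\ge 2^{12}$ we show that the optimum is exactly the same when the reduction may depend on a random sample of the weights. The best competitive ratio of a secretary algorithm based on such a reduction is $(1+o(1))\log_2 d/d$.

These results rest on a complete characterization of the part sizes of the partition matroids to which $\BM_d$ can be reduced.
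\end{abstract}

\section{Introduction}

In the matroid secretary problem of Babaioff, Immorlica and Kleinberg \cite{BIK07}, the elements of a matroid $\cM$ reveal their nonnegative weights $\bw$ in a uniformly random order. An algorithm must accept or reject each element on arrival, and the accepted set must be independent. Its \emph{competitive ratio} is the infimum, over $\bw$, of the expected accepted weight divided by $\opt_\cM(\bw)$, the largest weight of an independent set. The conjecture that a constant ratio is always achievable was recently proved by Singla \cite{Sin26}, and Huang \cite{Hua26} obtained the optimal constant $1/e$.

Many algorithms for special classes, such as graphic and laminar matroids \cite{KP09,JSZ13}, work by splitting the problem into single-choice problems. In this paper we determine what such a splitting costs.

\begin{definition}
A \emph{partition reduction} $\PM$ of $\cM$ is a family of disjoint, possibly empty, sets of elements, called \emph{parts}, such that choosing at most one element from each part always gives an independent set of $\cM$. The parts need not cover the ground set. We view $\PM$ as a partition matroid, so $\rk_\PM(X)$ is the number of parts that meet $X$.
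\end{definition}

Abdolazimi, Karlin, Klein and Oveis Gharan \cite{AKKO23} studied algorithms with three steps:
\begin{enumerate}
\item Reject a number of initial arrivals, chosen in advance and possibly at random. These form the \emph{sample} $S$.
\item Knowing $S$ and $\bw|_S$, choose a random partition reduction $\PM$ whose parts lie in the complement $\oS$.
\item Run a single-choice secretary algorithm, which may depend on the sample, in each part.
\end{enumerate}
Their hard instance is the \emph{complete binary matroid} $\BM_d$, that is, the set $\bF_2^d$ with linear independence. Their main theorem says that for $d\ge2^{12}$, Steps 1 and 2 preserve at most a $4d^{-1/4}$ fraction of the optimum in the worst case. We replace this bound by the exact answer, for the same algorithms and the same range of $d$. For an integer $k\ge0$ let
\[
L_k:=\sum_{j\ge1}\Big(1-(1-2^{-j})^k\Big)=\sum_{r=1}^k\binom kr\frac{(-1)^{r-1}}{2^r-1}.
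\]
Thus $L_0=0$, $L_1=1$, $L_2=5/3$ and $L_3=15/7$. For $k\ge 1$ we have $L_k=\E\lfloor M/\ln2\rfloor$, where $M$ is the maximum of $k$ independent standard exponential variables. Since $\E M=\sum_{i\le k}1/i$,
\begin{equation}\label{eq:L}
\log_2k-1<L_k<\log_2k+2 .
\end{equation}

\begin{theorem}[Informal]\label{thm:informal}
For $d\ge2^{12}$, the largest fraction of the optimum of $\BM_d$ that Steps 1 and 2 can guarantee to preserve is exactly $L_d/d$, and it is attained with an empty sample. The best competitive ratio of an algorithm consisting of Steps 1--3 is $(1+o(1))\log_2d/d$.
\end{theorem}

Omitting the sample leads to a notion from the survey of Dinitz \cite{Din13}. A matroid $\cM$ has the \emph{$\alpha$-partition property} if it has a random partition reduction $\PM$ with
\[
\E\opt_\PM(\bw)\ge\frac1\alpha\opt_\cM(\bw)\qquad\text{for all }\bw .
\]
Here the strongest earlier bounds we know of are due to Dughmi, Kalayci and Patel \cite{DKP24}. From their work on pairwise independent distributions they deduce that $\BM_d$ requires $\alpha=\Omega(d/\log d)$, and that $\bF_q^d$ with $q\ge d$ requires $\alpha=\Omega(d)$. The orders of magnitude of the lower bounds in the next two theorems are therefore theirs. We obtain the optimal values, in every rank.

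\begin{theorem}\label{thm:binary}
For every $d\ge1$, the matroid $\BM_d$ has the $\alpha$-partition property if and only if $\alpha\ge d/L_d$. Every binary matroid of rank $d$ has the $(d/L_d)$-partition property.
\end{theorem}

\begin{theorem}\label{thm:general}
For every $d\ge1$, the $\alpha$-partition property holds for all matroids of rank $d$ if and only if $\alpha\ge d/(2-2^{1-d})$.
\end{theorem}

Our main tool, Theorem~\ref{thm:sizes}, lists all possible part sizes of a partition reduction of $\BM_d$. It shows that no reduction has larger parts than those obtained by merging the layers of a complete flag of subspaces.

\paragraph{Related Work.}
Bahrani, Beyhaghi, Singla and Weinberg \cite{BBSW21} gave other barriers for partition-based secretary algorithms. Partition reductions that cover the ground set are also known as rainbow circuit-free colorings, and our flag partitions are the \emph{standard} colorings of B\'erczi and Schwarcz \cite{BS20}. Leichter, Moseley and Pruhs \cite{LMP22} showed, independently of \cite{AKKO23}, that such a coloring of $\BM_d\setminus\{0\}$ must have a large class. Chun et al.\ \cite{CDG25} gave a structure theorem for such colorings of projective geometries. Both of these results assume that every point is colored, whereas our reductions may discard elements.

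\section{Main Technical Theorem}

We write $V=\bF_2^d$ and identify its vectors with the integers $0,\dots,2^d-1$ through binary expansion. A \emph{flag partition} of a $k$-dimensional space $W$ has the parts $W_{j+1}\setminus W_j$ for a chain of subspaces $\{0\}=W_0\subsetneq\dots\subsetneq W_k=W$. It is a partition reduction, since a vector in one part is never spanned by the earlier parts. We denote by $\FM$ the flag partition of $V$ with parts
\[
F_j=\{2^j,\dots,2^{j+1}-1\},\qquad 0\le j<d .
\]

\begin{theorem}[Main Technical]\label{thm:sizes}
There is a partition reduction of $\BM_d$ with parts of sizes $n_1,\dots,n_r$ if and only if there are pairwise disjoint sets $J_1,\dots,J_r\subseteq\{0,\dots,d-1\}$ such that $n_i\le\sum_{j\in J_i}2^j$ for all $i$.
\end{theorem}

The proof uses the polynomial method. Treating $V$ as a field in order to bound sumsets is an idea of Eliahou and Kervaire \cite{EK98}. Exploiting a polynomial that is nonzero at just one point of a grid goes back to Alon and F\"uredi \cite{AF93}, and Petrov \cite{Pet15} applies the interpolation form of that argument to sums with a unique representation.

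Over $\bF_2$ a linear dependence is a vanishing subset sum, which gives the following.

\begin{fact}\label{fact:sum}
Sets $P_1,\dots,P_r\subseteq V\setminus\{0\}$ form a partition reduction if and only if the only solution of $x_1+\dots+x_r=0$ with $x_i\in P_i\cup\{0\}$ is the all-zero one.
\end{fact}

\begin{lemma}\label{lem:lagrange}
Let $X$ be a set of $n+1$ elements of a field, and let $c(x)=\prod_{y\in X\setminus\{x\}}(x-y)^{-1}$. Then $\sum_{x\in X}c(x)x^a=0$ for $0\le a<n$, where $0^0=1$.
\end{lemma}
\begin{proof}
The sum is the coefficient of $z^n$ in the Lagrange interpolation of $z^a$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sizes}]
Given the sets $J_i$, let $P_i$ be any $n_i$ elements of $\bigcup_{j\in J_i}F_j$. This is a partition reduction because $\FM$ is one.

Conversely, let $P_1,\dots,P_r$ be a partition reduction with $|P_i|=n_i$. We may assume that some $n_i$ is positive. Identify $V$ with the additive group of the field $\bF_{2^d}$, and let $c_i$ be the function of Lemma~\ref{lem:lagrange} for $X_i=P_i\cup\{0\}$. By Fact~\ref{fact:sum}, the polynomial $1-(x_1+\dots+x_r)^{2^d-1}$ vanishes on $X_1\times\dots\times X_r$ except at the origin. Hence
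\begin{equation}\label{eq:grid}
\sum_{x\in X_1\times\dots\times X_r}\Big(1-(x_1+\dots+x_r)^{2^d-1}\Big)\prod_{i}c_i(x_i)=\prod_ic_i(0)\ne0 .
\end{equation}
The constant term $1$ contributes nothing to this sum, by Lemma~\ref{lem:lagrange}. In characteristic two,
\[
(x_1+\dots+x_r)^{2^d-1}=\prod_{j=0}^{d-1}\big(x_1^{2^j}+\dots+x_r^{2^j}\big)=\sum_{(J_1,\dots,J_r)}\prod_ix_i^{a(J_i)},
\]
where the sum is over ordered partitions of $\{0,\dots,d-1\}$ into possibly empty sets, and $a(J)=\sum_{j\in J}2^j$. By \eqref{eq:grid}, one of these partitions has $\prod_i\sum_{x\in X_i}c_i(x)x^{a(J_i)}\neq0$. Lemma~\ref{lem:lagrange} then gives $a(J_i)\ge n_i$ for every $i$.
\end{proof}

\begin{corollary}\label{cor:sizes}
Let $\PM$ be a partition reduction of $\BM_d$.
\begin{enumerate}
\item[(a)] The parts of $\PM$ can be subdivided into possibly empty sets $Q_0,\dots,Q_{d-1}$ with $|Q_j|\le2^j$. In particular, $\rk_\PM(X)$ is at most the number of sets $Q_j$ that meet $X$.
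\item[(b)] List the parts so that $|P_1|\ge|P_2|\ge\cdots$, appending infinitely many empty ones, and let $N_l=\sum_{i>l}|P_i|$. Then $N_l<2^{d-l}$ for all $l\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), split $P_i$ into sets $Q_j$ with $j\in J_i$. For (b) with $l\le d$, delete the at most $l$ parts for which $J_i$ contains some $j\ge d-l$. At most $2^{d-l}-1$ elements remain, and deleting the $l$ largest parts leaves no more than that. For $l>d$ we have $N_l\le N_d=0$.
\end{proof}

\section{Main Theorems}

\subsection{Matroid $\alpha$-Partition Property (Proofs of Theorems~\ref{thm:binary} and~\ref{thm:general})}

We show that a random flag is an optimal reduction and that the indicator of a random basis is a worst weight function. Random flags and random bases are always uniform.

\begin{lemma}\label{lem:flag}
Fix a flag partition of $V$ and a subspace $W$ of dimension $k$. A random basis of $W$ meets $L_k$ parts in expectation. Consequently, if the support of $\bw$ has rank at most $k\ge 1$, then a random flag partition $\PM$ of $V$ satisfies $\E\opt_\PM(\bw)\ge\frac{L_k}{k}\opt_{\BM_d}(\bw)$.
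\end{lemma}
\begin{proof}
Take a random ordered basis of $W$, fix $r\ge1$ of its positions, and condition on the span $U$ of the vectors in these positions. They form a random basis of $U$. The flag induces a flag partition of $U$, whose last part is the complement of a hyperplane of $U$. Since the $r$ vectors span $U$, they lie in a single part exactly when they all avoid this hyperplane. Each basis of $U$ avoids exactly one of the $2^r-1$ hyperplanes, so by symmetry the probability is $1/(2^r-1)$. Inclusion--exclusion now gives $L_k$ as the expected number of parts met.

By symmetry, a fixed set of rank $r$ meets at least $L_r$ parts of a random flag partition in expectation. The sequence $L_r$ is concave with $L_0=0$, so $L_r\ge rL_k/k$ for $r\le k$. Finally, in any matroid the greedy algorithm gives
\begin{equation}\label{eq:levels}
\opt(\bw)=\int_0^\infty\rk\{e:w_e>\theta\}\,d\theta ,
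\end{equation}
and the second claim follows.
\end{proof}

For a random basis $B$ of $V$ and $T\subseteq V\setminus\{0\}$, let $\mu(T)=\Pr[B\cap T=\emptyset]$. This quantity is invariant under invertible linear maps. Let $Z_u$ be the set of the $u$ largest elements of $V$. The next proof uses the compressions that Even-Zohar and Lovett \cite{EL12} apply to sumsets. They act on bases much as the transformation of Kelmans \cite{Kel81} acts on spanning trees.

\begin{lemma}\label{lem:compress}
If $T\subseteq V\setminus\{0\}$ and $|T|\le u<2^d$, then $\mu(T)\ge\mu(Z_u)$.
\end{lemma}
\begin{proof}
It suffices to show that, among sets $X\subseteq V$ of a given size, the initial segment contains the fewest ordered bases. Suppose that $x\in X$, $y\notin X$ and $y<x$. Let $v=x+y\in V$, and let $\phi:V\to\bF_2$ be the coordinate of the leading $1$ of $v$. In each coset of $\{0,v\}$, the smaller element is the one with $\phi=0$. Form $X'$ as follows: whenever $X$ contains exactly one element of a coset, replace it by the smaller element of that coset. The sum of the elements, as integers, strictly decreases. So it is enough to prove that $X'$ contains no more ordered bases than $X$.

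Fix cosets $C_1,\dots,C_d$ of $\{0,v\}$. There are equally many tuples $(x_1,\dots,x_d)\in\prod_iC_i$ with entries in $X$ and with entries in $X'$. If the $C_i$ do not span $V/\{0,v\}$, no such tuple is a basis. Otherwise there is a unique nonempty $I$ with $\sum_{i\in I}C_i=0$ in the quotient, and a tuple is a basis if and only if $\sum_{i\in I}\phi(x_i)=1$. If $C_i\subseteq X$ for some $i\in I$, then exactly half of the tuples are bases, for both $X$ and $X'$. If not, then no tuple from $X'$ is a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Lemma~\ref{lem:flag} shows that $\alpha=d/L_d$ suffices for $\BM_d$. For any other binary matroid of rank $d$, represent it in $V$, discard the loops, and put each element in the part that contains its vector. The same proof applies.

For the converse let $\PM$ be any partition reduction of $\BM_d$, with sets $Q_j$ as in Corollary~\ref{cor:sizes}(a). Both $Z_{2^j}$ and $F_j$ are cosets of a $j$-dimensional subspace and do not contain $0$, so $\mu(Z_{2^j})=\mu(F_j)$. By Lemmas~\ref{lem:compress} and~\ref{lem:flag}, a random basis $B$ satisfies
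\[
\E\rk_\PM(B)\le\sum_j\big(1-\mu(Q_j)\big)\le\sum_j\big(1-\mu(F_j)\big)=L_d .
\]
So for every random $\PM$ there is a basis $B$ with $\E_\PM\opt_\PM(\bone_B)\le L_d$, while $\opt_{\BM_d}(\bone_B)=d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Discard the loops and assign each parallel class to one of two parts by a fair coin. This is a partition reduction, and a set of rank $r$ meets at least $2-2^{1-r}$ parts in expectation. This function of $r$ is concave and vanishes at $0$, so \eqref{eq:levels} proves sufficiency.

For necessity we follow \cite{DKP24} in using a random line of $\bF_q^d$. If $x,y\in\bF_q^d$ are independent and uniform, then the points $x+ay$ for $a\in\bF_q$ are uniform and pairwise independent. By Chebyshev's inequality, they miss a set of density at least $3/q$ with probability less than $1/3$. They have rank at most two, so they cannot meet three parts of a partition reduction $\PM$. Hence every part other than the two largest has density below $3/q$.

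Let $X$ consist of $d$ independent uniform vectors. By concavity, $X$ meets at most $2-2^{1-d}$ of the two largest parts in expectation. There are at most $d$ nonempty parts, so
\[
\E\rk_\PM(X)\le2-2^{1-d}+\frac{3d^2}q,\qquad\text{while}\qquad \E\rk(X)\ge d-\sum_{i<d}q^{i-d}\ge d-\frac1{q-1}.
\]
Take $\bw=\bone_X$ and let $q\to\infty$.
\end{proof}

\subsection{Matroid Secretary $\alpha$-Partition Property (Proof of Theorem~\ref{thm:informal})}

We work in the model of \cite{AKKO23}.

\begin{definition}
A \emph{randomized partition reduction algorithm} $\Alg$ for $\BM_d$ first picks a sample size, possibly at random. It is then shown a uniformly random set $S\subseteq V$ of that size, together with $\bw|_S$. It outputs a random partition reduction $\PM_\Alg$ whose parts lie in $\oS=V\setminus S$.
\end{definition}

\begin{theorem}[Main]\label{thm:main}
Let $d\ge2^{12}$. For every randomized partition reduction algorithm $\Alg$ for $\BM_d$, there is a basis whose indicator $\bw$ satisfies
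\[
\E\opt_{\PM_\Alg}(\bw|_{\oS})\le\frac{L_d}{d}\opt_{\BM_d}(\bw).
\]
A random flag partition with an empty sample satisfies the reverse inequality for every $\bw$.
\end{theorem}

A slightly weaker bound has a short proof and holds more generally, so we give it first. It uses the same random weights as \cite{AKKO23}.

\begin{proposition}\label{prop:stopping}
Let $d\ge2$, and allow $\Alg$ to decide when to stop sampling from the elements and weights it has seen. There is a $\bw$ with $\opt_{\BM_d}(\bw)>0$ and $\E\opt_{\PM_\Alg}(\bw|_{\oS})\le\frac{L_d}{d-1}\opt_{\BM_d}(\bw)$.
\end{proposition}
\begin{proof}
Let $\bw=\bone_X$, where $X$ consists of $d$ independent uniform vectors. Then $\E\rk(X)\ge d-\sum_{i<d}2^{i-d}\ge d-1$. Condition on the coins of $\Alg$ and on everything it has seen when it stops. This fixes the sets $Q_j\subseteq\oS$ of Corollary~\ref{cor:sizes}(a). Conditionally, $X\cap\oS$ is independent of the order of the remaining arrivals, and its law is invariant under permutations of $\oS$. So $X$ is as likely to meet $Q_j$ as it is to meet the last $|Q_j|$ arrivals, and these are among the last $2^j$ arrivals. Removing the conditioning,
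\[
\E\rk_{\PM_\Alg}(X)\le\sum_{j=0}^{d-1}\Pr[X\text{ meets the last }2^j\text{ arrivals}]=\sum_{j=0}^{d-1}\big(1-(1-2^{j-d})^d\big)\le L_d .
\]
The claim follows by averaging over $X$.
\end{proof}

For the exact bound we must use a random basis $B$, and now the sample does carry information about the unseen weights. For $S\subseteq V$ define
\[
\nu(S)=\max\ \E_B\rk_{\PM_{B\cap S}}(B\setminus S),
\]
where the maximum is over all families $(\PM_A)_{A\subseteq S}$ of partition reductions with parts in $\oS$. We treat small and large samples separately.

\begin{proposition}\label{prop:small}
If $d\ge2^{12}$ and $|S|\le2^{9d/10}$, then $\nu(S)\le L_d$.
\end{proposition}

\begin{proposition}\label{prop:large}
If $d\ge2^{12}$ and $S$ is a uniformly random set of a fixed size greater than $2^{9d/10}$, then $\E_S\,\nu(S)\le L_d$.
\end{proposition}

\subsubsection{Small Samples (Proof of Proposition~\ref{prop:small})}

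We compare every strategy with a flag whose largest part contains the sample. In the next two lemmas the ambient space is $\bF_2^k$ with $k\ge1$, and $B$, $\mu$, $\FM$, $F_j$, $Z_u$ refer to that space. Put $\pi=k2^{1-k}$. A given independent set of size $r$ lies in $B$ with probability
\begin{equation}\label{eq:pir}
\pi_r=\prod_{i=0}^{r-1}\frac{k-i}{2^k-2^i}\le\pi^r .
\end{equation}

\begin{lemma}\label{lem:alike}
Let $c_0,\dots,c_k\in[0,C]$ and $\Phi(T)=\E\sum_{R\subseteq B\cap T}(-1)^{|R|}c_{|R|}$. If $T$ and $T'$ each consist of $u$ nonzero vectors and $2u\pi\le1$, then $|\Phi(T)-\Phi(T')|\le4Cu^2\pi^3$. In particular, $|\mu(T)-\mu(T')|\le4u^2\pi^3$.
\end{lemma}
\begin{proof}
We have $\Phi(T)=\sum_{r\le k}(-1)^rc_r\pi_r\,i_r(T)$, where $i_r(T)$ counts the independent $r$-subsets of $T$. For $r\le2$ this count is $\binom ur$. For $r\ge3$ it falls short of $\binom ur$ by at most $\binom u{r-1}2^{r-1}$, since a dependent set has an element spanned by the others. Hence
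\[
|\Phi(T)-\Phi(T')|\le C\pi\sum_{r\ge2}\frac{(2u\pi)^r}{r!}\le C\pi(2u\pi)^2 .
\]
Taking every $c_r=1$ gives $\Phi=\mu$.
\end{proof}

Let $\ell_r=L_r+2^{-r}$, and note that $0\le\ell_r\le r+1$.

\begin{lemma}\label{lem:avoid}
Let $T$ consist of $\sigma$ nonzero vectors, where $4\sigma\pi\le1$. Every partition reduction $\PM$ of $\BM_k$ satisfies
\[
\E\big[\bone_{B\cap T=\emptyset}\rk_\PM(B)\big]\le\E\Big[\sum_{R\subseteq B\cap T}(-1)^{|R|}\ell_{k-|R|}\Big]-2^{-k}+28k\sigma^2\pi^3 .
\]
\end{lemma}
\begin{proof}
Let $Z=Z_\sigma$, which is contained in $F_{k-1}$, and take $Q_0,\dots,Q_{k-1}$ from Corollary~\ref{cor:sizes}(a). We claim that
\begin{equation}\label{eq:layer}
\mu(T\cup Q_j)\ge\mu(Z\cup F_j)-16\sigma^2\pi^3\qquad\text{for all }j.
\end{equation}
For $j=k-1$ this holds because every basis meets $F_{k-1}$. Let $j\le k-2$, so that $|Z\cup F_j|=\sigma+2^j$. If $2^j<\sigma$, enlarge $T\cup Q_j$ to this size and apply Lemma~\ref{lem:alike}. If $\sigma\le2^j$, separate the first $k-j$ binary digits from the last $j$. Both $Z\cup F_j$ and $Z_{\sigma+2^j}$ have the form $(\{a\}\times\bF_2^j)\cup(\{b\}\times Y)$, where $a,b$ are distinct and nonzero and $Y$ consists of the $\sigma$ largest elements of $\bF_2^j$. An invertible linear map of the first $k-j$ digits takes one set to the other. So Lemma~\ref{lem:compress} gives $\mu(T\cup Q_j)\ge\mu(Z\cup F_j)$, and \eqref{eq:layer} is proved.

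By \eqref{eq:layer}, and by Lemma~\ref{lem:alike} applied to $T$ and $Z$,
\[
\E\big[\bone_{B\cap T=\emptyset}\rk_\PM(B)\big]\le\sum_j\big(\mu(T)-\mu(T\cup Q_j)\big)\le\E\big[\bone_{B\cap Z=\emptyset}\rk_\FM(B)\big]+20k\sigma^2\pi^3 .
\]
To evaluate the last expectation, condition on $R\subseteq B$, where $R\subseteq Z$ is independent and has size $r\ge1$. Given its span, $B\setminus R$ is a random basis of that span. So it meets $L_{k-r}$ parts of $\FM$ in expectation, by Lemma~\ref{lem:flag}. The set $R$ adds one more part exactly when $B\setminus R$ avoids $F_{k-1}$. This has probability $2^{-(k-r)}$: adding a fixed element of $R$ to any chosen members of a random ordering of $B\setminus R$ preserves the distribution and flips their membership in $F_{k-1}$. Thus $\E[\rk_\FM(B)\mid R\subseteq B]=\ell_{k-r}$. For $R=\emptyset$ the value is $L_k=\ell_k-2^{-k}$. By inclusion--exclusion,
\[
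\E\big[\bone_{B\cap Z=\emptyset}\rk_\FM(B)\big]=\E\Big[\sum_{R\subseteq B\cap Z}(-1)^{|R|}\ell_{k-|R|}\Big]-2^{-k}.
\]
By Lemma~\ref{lem:alike} with $C=2k$, replacing $Z$ by $T$ on the right costs at most $8k\sigma^2\pi^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $B$ be a random basis of $V$, let $t=|B\cap S|$, and put $\lambda=|S\setminus\{0\}|\cdot d2^{1-d}\le2d\,2^{-d/10}$. By \eqref{eq:pir}, $\E t\ge\lambda/2$ and $\E\binom tr\le\lambda^r/r!$. Fix an optimal family $(\PM_A)$, and for $A\subseteq B\cap S$ let
\[
X_A=\bone_{(B\setminus A)\cap S=\emptyset}\rk_{\PM_A}(B\setminus A),\qquad
Y_A=\sum_{R\subseteq(B\setminus A)\cap S}(-1)^{|R|}\ell_{d-|A|-|R|}\ -\ 2^{|A|-d}.
\]
Then $\nu(S)=\E\sum_AX_A$. In $\sum_AY_A$, group the terms of the double sum by $A\cup R$. Every group with $A\cup R\ne\emptyset$ cancels, so
\begin{equation}\label{eq:cancel}
\E\sum_AY_A=\ell_d-2^{-d}\,\E\,3^t=L_d-2^{-d}\,\E[3^t-1]\le L_d-\lambda2^{-d}.
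\end{equation}

Suppose that $|A|\le11$. Conditioned on $A\subseteq B$ and on $W=\spn(B\setminus A)$, the set $B\setminus A$ is a random basis of $W$. Apply Lemma~\ref{lem:avoid} in $W$ to $T=(S\cap W)\setminus\{0\}$ and the restriction of $\PM_A$. Here $\pi\le2^{12}d2^{-d}$ and $\sigma\pi\le2^{11}\lambda\le1/4$, so
\[
\E[X_A-Y_A\mid A\subseteq B]\le2^{39}d^2\lambda^22^{-d}.
\]
The expected number of sets $A\subseteq B\cap S$ is $\E\,2^t\le e^\lambda\le2$.

For $|A|\ge12$ we use the trivial bound $X_A-Y_A\le3d2^t$. In expectation these terms total at most $3d\sum_{r\ge12}(4\lambda)^r/r!\le d\lambda^{12}$. Together with \eqref{eq:cancel}, this gives
\[
\nu(S)\le L_d-\lambda2^{-d}\big(1-2^{40}d^2\lambda-d\lambda^{11}2^d\big).
\]
The last two terms in the parentheses sum to at most $(2^{41}d^3+2^{11}d^{12})2^{-d/10}$, which is less than $1$ for $d\ge2^{12}$.
\end{proof}

\subsubsection{Large Samples (Proof of Proposition~\ref{prop:large})}

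A large random sample is evenly spread. We show that the unseen basis vectors then behave almost like independent points of $\oS$, and that parts avoiding $S$ must be noticeably smaller than those of a flag. The loss from the second effect outweighs the error in the first.

Put $m=|\oS|=\rho2^d$, $\eps=1-\rho>2^{-d/10}$ and $\kappa=\rho d$. Since $\E_S\,\nu(S)\le\E|B\setminus S|=\kappa$, we may assume that $\kappa>L_d$. In particular $\kappa>11$, by \eqref{eq:L}.

Let $\delta=2^{-d/3}$. Call $S$ \emph{balanced} if $|\sum_{x\in\oS}\chi(x)|\le\delta m$ for every nontrivial character $\chi:V\to\{\pm1\}$. By Hoeffding's inequality for sampling without replacement \cite{Hoe63}, a given $\chi$ violates this with probability at most $2e^{-\delta^2m/2}$. As $m\ge2^d/d$, the set $S$ is balanced with probability at least $1-\delta$. If $S$ is balanced, then expanding the indicator of an affine subspace $C$ in characters gives
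\begin{equation}\label{eq:balanced}
\big||\oS\cap C|-\rho|C|\big|\le\delta m .
\end{equation}

For $k\ge1$ and $y\ge 0$ let $f_k(y)=1-(1-\min\{y,1\})^k$, and let $f_0=0$. These functions are concave and nondecreasing.

\begin{lemma}\label{lem:hit}
Let $S$ be balanced, condition on $B\cap S=A$, and let $k=d-|A|$. Every $P\subseteq\oS$ of size $pm$ satisfies
\[
\Pr[B\cap P\ne\emptyset]\le f_k(p)+1.1\sqrt p\,k2^{-k/2}+2d\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Assume $k\ge1$, and order $B\setminus A$ randomly as $b_1,\dots,b_k$. This tuple is uniform among the tuples in $\oS^k$ that complete $A$ to a basis. Fix $i$ and let $H=\spn(B\setminus\{b_i\})$. It is one of the $2^k-1$ hyperplanes that contain $A$.

We first check that $H$ is nearly uniform. To count the tuples that give a particular $H$, choose the vectors other than $b_i$ one at a time from $\oS\cap(H\setminus U)$, where $U\subsetneq H$ is the span of $A$ and the earlier choices. Then choose $b_i\in\oS\setminus H$. We have $|H\setminus U|\ge2^{d-2}$. So by \eqref{eq:balanced}, the number of choices at each step is within a factor $1\pm8\delta$ of a number that depends only on the step. Hence each $H$ has probability at most $\big(\frac{1+8\delta}{1-8\delta}\big)^d/(2^k-1)\le1.01/(2^k-1)$.

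Let $\xi_H=\frac1m\sum_{x\in P}\chi_H(x)$, where $\chi_H$ is the character with kernel $H$. Let $C$ range over the cosets of $\spn A$. Parseval's identity on $V/\spn A$ and \eqref{eq:balanced} give
\[
m^2\sum_{H\supseteq A}\xi_H^2=2^k\sum_C|P\cap C|^2-|P|^2\le(2^k-1)\sum_C|P\cap C|^2\le(2^k-1)\,pm^2(2^{-k}+\delta).
\]
Therefore $\E\,\xi_H^2\le1.01\,p(2^{-k}+\delta)$.

Given the other vectors, $b_i$ is uniform in $\oS\setminus H$. So it lies in $P$ with probability
\[
\frac{|P\setminus H|}{|\oS\setminus H|}\le\frac{p-\xi_H}{1-\delta}\le p+|\xi_H|+3\delta .
\]
Writing $a_i=\Pr[b_1,\dots,b_i\notin P]$, we get $a_i\ge(1-p)a_{i-1}-1.1\sqrt p\,2^{-k/2}-2\sqrt\delta$. Iterating from $a_0=1$ proves the lemma.
\end{proof}

From now on $i$ is the integer with $16d\le2^i<32d$.

\begin{lemma}\label{lem:deficit}
Let $S$ be balanced and let $\PM$ be a partition reduction with parts in $\oS$. In the notation of Corollary~\ref{cor:sizes}(b), some $l\in\{i-3,\dots,i\}$ has $N_l\le2^{d-l}-\frac\eps42^{d-i}$.
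\end{lemma}
\begin{proof}
Let $u=2^{d-i}$, and suppose that the claim fails. Then $2^{d-l}-\eps u/4<N_l<2^{d-l}$ for these four values of $l$. With $T=\bigcup_{l>i}P_l$, it follows that
\[
|T|>\tfrac34u,\qquad|P_i|=N_{i-1}-N_i>\tfrac34u,\qquad|P_{i-2}|+|P_{i-1}|=N_{i-3}-N_{i-1}>4u .
\]
Every nontrivial character sum over $S$ has absolute value at most $\delta m\le32d\delta u\le\eps u/4$. By Fourier expansion, Cauchy--Schwarz and Parseval, the number of pairs $(x,y)\in P_i\times T$ with $x+y\in S$ is at least
\[
\eps|P_i||T|-\delta m\sqrt{|P_i||T|}\ge\tfrac\eps2|P_i||T| .
\]
Each element of $S$ arises from at most $|T|$ pairs, so $|(P_i+T)\cap S|>\eps u/4$. Since $P_i$ and $T$ avoid $S$, the set $P'=P_i\cup T\cup(P_i+T)$ satisfies
\[
|P_{i-1}|+|P'|>N_{i-2}+\eps u/4>4u .
\]
By Fact~\ref{fact:sum}, the $i$ sets $P_1,\dots,P_{i-1},P'$ form a partition reduction. We have shown that any two of them have total size greater than $4u=2^{d-(i-2)}$. This contradicts Corollary~\ref{cor:sizes}(b) with $l=i-2$.
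\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Let $h=\lfloor\log_2(1/\rho)\rfloor$ and $y_l=2^{-l}/\rho$. Fix a balanced $S$ and a partition reduction with parts in $\oS$, sorted by size, and let $p_l=|P_l|/m$. By Corollary~\ref{cor:sizes}(b), $p_l\le N_{l-1}/m<2^{h+2-l}$. Using this for $l>h+5$ and Cauchy--Schwarz for the other terms,
\begin{equation}\label{eq:sqrt}
\sum_{l\ge1}\sqrt{p_l}\le\sqrt{h+5}+1 .
\end{equation}
The same corollary shows that $D_l:=\sum_{j>l}(y_j-p_j)=(2^{d-l}-N_l)/m$ is nonnegative. Let $f_k'$ denote the right derivative. For every $a\ge0$, concavity and summation by parts give
\begin{equation}\label{eq:abel}
\sum_{l>a}\big(f_k(y_l)-f_k(p_l)\big)\ge\sum_{l>a}f_k'(y_l)(D_{l-1}-D_l)\ge\sum_{l>a}\big(f_k'(y_{l+1})-f_k'(y_l)\big)D_l ,
\end{equation}
and every term of the last sum is nonnegative. In each of two cases below we will find a function $\Delta$, not depending on the balanced set or on the reduction, such that
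\begin{equation}\label{eq:Delta}
\sum_{l\ge1}f_k(p_l)\le\sum_{l\ge1}f_k(y_l)-\Delta(k)\qquad\text{for }0\le k\le d.
\end{equation}

Assume this for the moment. There are at most $d$ nonempty parts. So by Lemma~\ref{lem:hit} and \eqref{eq:sqrt}, given a balanced $S$ and $|B\setminus S|=k$, the expected number of parts of $\PM_{B\cap S}$ that meet $B$ is at most
\[
\sum_{l\ge1}f_k(y_l)-\Delta(k)+1.1\big(\sqrt{h+5}+1\big)k2^{-k/2}+2d^2\sqrt\delta .
\]
Generate $B$ one vector at a time. By \eqref{eq:balanced}, each vector lies in $\oS$ with conditional probability $\rho(1\pm2\delta)$. Hence $|B\setminus S|$ takes every value in $\{0,\dots,d\}$, and its law is within total variation distance $2d\delta$ of that of $K\sim\mathrm{Bin}(d,\rho)$. The number of parts met is at most $d$. So replacing $|B\setminus S|$ by $K$ costs at most $2d^2\delta$, and unbalanced samples contribute at most $d\delta$. With $\beta=1-2^{-1/2}>0.29$, we have
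\[
\E f_K(y_l)\le1-(1-2^{-l})^d,\qquad\E\big[K2^{-K/2}\big]=2^{-1/2}\kappa(1-\beta\rho)^{d-1}.
\]
Since $2d^2\sqrt\delta+2d^2\delta+d\delta\le2^{-d/7}$, we conclude that
\[
\E_S\,\nu(S)\le L_d-\E\Delta(K)+\eta+2^{-d/7},\quad\text{where }\ \eta=1.1\big(\sqrt{h+5}+1\big)2^{-1/2}\kappa(1-\beta\rho)^{d-1}.
\]
It remains to find $\Delta$ satisfying \eqref{eq:Delta} with $\E\Delta(K)\ge\eta+2^{-d/7}$. Note that $\kappa>2^{11-h}$, because $d\ge2^{12}$.

\medskip\noindent\emph{Case 1: $h\le4$.}
Take $l$ from Lemma~\ref{lem:deficit}. Then $D_l\ge\eps y_i/4$, $y_l-y_{l+1}\ge y_i/2$ and $y_l\le\frac1{2\kappa}$. Keep only this term of \eqref{eq:abel} with $a=0$. Since $-f_k''(y)=k(k-1)(1-y)^{k-2}$ for $y<1$, we obtain \eqref{eq:Delta} with
\[
\Delta(k)=\frac{\eps y_i^2}8\,k(k-1)\Big(1-\frac1{2\kappa}\Big)^{k-2}.
\]
Its expectation is
\[
\E\Delta(K)=\frac{\eps\,4^{-i}}8\,d(d-1)\Big(1-\frac1{2d}\Big)^{d-2}\ge2^{-15}\eps .
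\]
On the other hand, $\eta\le5\kappa e^{-0.29\kappa}$. If $\eps\ge1/2$, then $\kappa>128$ gives $\eta<2^{-40}$, which suffices. If $\eps<1/2$, then $\kappa>d/2$ gives $\eta\le2^{-d/7}$, and $2^{-15}\eps>2^{-15-d/10}\ge2\cdot2^{-d/7}$.

\medskip\noindent\emph{Case 2: $h\ge5$.}
Let $k\ge1$. For $l\le h$ we have $f_k(y_l)=1$, while $\sum_{l\le h}f_k(p_l)\le hf_k(1/h)$ by concavity. Together with \eqref{eq:abel} for $a=h$, this gives \eqref{eq:Delta} with $\Delta(k)=h(1-1/h)^k$. Set $\Delta(0)=0$. Then
\[
\E\Delta(K)-2^{-d/7}=h(1-\rho/h)^d-h(1-\rho)^d-2^{-d/7}\ge0.98\,h(1-\rho/h)^d ,
\]
because $(1-\rho)^d\le e^{-0.8\kappa}(1-\rho/h)^d$ and $1-\rho/h\ge159/160$. Since $\rho\le1/32$, we also have
\[
\eta\le0.8\big(\sqrt{h+5}+1\big)\kappa\,e^{-(0.29-1/h)\kappa}(1-\rho/h)^d .
\]
So it suffices to check that
\[
\kappa\,e^{-(0.29-1/h)\kappa}\le\frac{1.2\,h}{\sqrt{h+5}+1}\qquad\text{for }\kappa\ge\max\{11,2^{11-h}\}.
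\]
In this range the left side decreases in $\kappa$ and in $h$, and the right side increases in $h$. The following values finish the proof.
\[
\begin{array}{l|cccc}
(h,\kappa)&(5,64)&(6,32)&(7,16)&(8,11)\\\hline
\text{left side is at most}&0.3&0.7&1.6&1.8\\
\text{right side is at least}&1.4&1.6&1.8&2.0
\end{array}
\]
\end{proof}

\subsubsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\bw=\bone_B$ for a random basis $B$, and fix the coins of $\Alg$. The sample size is now fixed, and $\PM_\Alg$ is determined by $S$ and $B\cap S$. By Propositions~\ref{prop:small} and~\ref{prop:large},
\[
\E_S\E_B\opt_{\PM_\Alg}(\bw|_{\oS})\le\E_S\,\nu(S)\le L_d .
\]
Average over the coins, and then choose a basis for which the expectation is at most $L_d$. Its optimum in $\BM_d$ is $d$. The reverse inequality is Lemma~\ref{lem:flag}.
\end{proof}

Running the classical secretary algorithm in each part of a random flag could lose a further factor of $e$. To avoid this we learn a threshold from the sample, in the spirit of \cite{BIK07}.

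\begin{proof}[Proof of Theorem~\ref{thm:informal}]
Theorem~\ref{thm:main} is the first assertion. With \eqref{eq:L} it also gives the upper bound in the second. For the lower bound let $d$ be large and $r=\lceil d/\log_2^2d\rceil$. Let $e_1,\dots,e_d$ be a maximum weight basis, with weights $w_1\ge\dots\ge w_d$. Then
\begin{equation}\label{eq:split}
\opt_{\BM_d}(\bw)\le\sum_{j\le3r}w_j+d\,w_{3r}.
\end{equation}

With probability $1/\log_2d$, take no sample, choose a random flag partition, and run the $1/e$-competitive single-choice algorithm \cite{Dyn63} in each part. Apply Lemma~\ref{lem:flag} to the restriction of $\bw$ to $e_1,\dots,e_{3r}$. This branch contributes at least
\[
\frac1{\log_2d}\cdot\frac{L_{3r}}{3er}\sum_{j\le3r}w_j\ge\frac{\log_2d}d\sum_{j\le3r}w_j
\]
to the expected accepted weight.

Otherwise, draw the sample size from $\mathrm{Bin}(2^d,1/2)$, so that elements are sampled independently with probability $1/2$. Let $\tau$ be the largest number such that the sampled elements of weight at least $\tau$ have rank at least $r$, or $0$ if there is none. Restrict an independent random flag partition to $\oS$, and in each part accept the first element of weight at least $\tau$.

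We always have $\tau\le w_r$. With probability $1-o(1)$, at least $r$ of $e_1,\dots,e_{3r}$ are sampled and at least $r/3$ of $e_1,\dots,e_r$ are not. In that event $\tau\ge w_{3r}$, and by Lemma~\ref{lem:flag} we accept at least $L_{\lceil r/3\rceil}=(1-o(1))\log_2d$ elements in expectation. So this branch contributes at least $(1-o(1))\,w_{3r}\log_2d$. Adding the two contributions and using \eqref{eq:split} completes the proof.
\end{proof}

\section{Conclusion}

A random flag is an optimal partition reduction of $\BM_d$ for every $d$, and for $d\ge2^{12}$ a sample of the weights does not improve on it. We have not proved the latter statement for smaller $d$, or for algorithms that stop sampling adaptively. In those cases Lemma~\ref{lem:flag} and Proposition~\ref{prop:stopping} place the best fraction between $L_d/d$ and $L_d/(d-1)$. It would also be interesting to find the analogue of Theorem~\ref{thm:sizes} over $\bF_q$ for $q>2$. Flags are not optimal there even in rank two, where splitting the projective line evenly does better.

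\end{document}
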